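\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=20mm]{geometry}
\usepackage{parskip}

\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{The exponent in the removal lemma for ordered matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an ordered $s$-uniform matching on $t$ vertices. Gishboliner and \v{S}imi\'c showed that an ordered $n$-vertex hypergraph which is $\eps$-far from being $H$-free has $\Omega(\eps^{t(t+1)})n^t$ copies of $H$, and asked whether the exponent can be made linear in $t$. We show that the best possible exponent is $\Theta(t^2/s)$. For graphs, we lower the exponent to $(\frac1{16}+o(1))t^2$ and show that it cannot go below $(\frac3{56}-o(1))t^2$. Our upper bound also holds for edge-colored matchings, where it is asymptotically sharp for every fixed $s$, already with two colors.
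\end{abstract}

\section{Introduction}
An $n$-vertex $s$-uniform hypergraph is \emph{$\eps$-far from being $H$-free} if every set of edges meeting all of its copies of $H$ has size at least $\eps n^s$. By the graph removal lemma, which goes back to Ruzsa and Szemer\'edi \cite{RS}, a graph with this property has at least $\delta n^{|V(H)|}$ copies of $H$, for some $\delta=\delta(H,\eps)>0$. The general proofs give tower-type bounds on $1/\delta$, see \cite{Fox}. Alon \cite{Alon} showed that $\delta$ is polynomial in $\eps$ exactly when $H$ is bipartite, and polynomial removal lemmas have since been studied in many settings; see the survey \cite{GS_survey}.

This paper concerns \emph{ordered} graphs and hypergraphs. Their vertex sets are linearly ordered, and copies have to respect the order. The removal lemma was extended to ordered graphs by Alon, Ben-Eliezer and Fischer \cite{ABF}, and to ordered hypergraphs by Towsner \cite{Towsner}. Gishboliner and Tomon \cite{GT} conjectured that ordered forests admit polynomial bounds, and Gishboliner and \v{S}imi\'c \cite{GSim} proved this for matchings. Their result holds in every uniformity, and gives $\delta=(\eps/4t)^{t(t+1)}$ for an ordered $s$-uniform matching on $t$ vertices. They observed that the exponent of $\eps$ must be at least $t/s$, and posed the problem of reducing it to $O(t)$. A linear exponent is indeed available for graph matchings in which all edges join the first half of the vertices to the second half, by the Marcus--Tardos theorem \cite{MT} and sampling; see \cite[Section 4]{FG}.

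We determine the order of the best exponent for all $s$ and $t$. It is useful to allow the edges to be colored, in which case copies must also preserve colors. Throughout, $H$ is an ordered $s$-uniform matching with $m$ edges and $t=sm$ vertices, where $s\ge2$. Let $\alpha(H)$ be the infimum of the numbers $\alpha$ for which there is $\gamma>0$ such that, for all $\eps>0$ and all $n$, every $n$-vertex hypergraph which is $\eps$-far from being $H$-free has at least $\gamma\eps^{\alpha}n^t$ copies of $H$. Let $\alpha_r(s,m)$ be the maximum of $\alpha(H)$ over all such matchings with at most $r$ colors. The uncolored problem is the case $r=1$, and the bounds of \cite{GSim} read $m\le\alpha_1(s,m)\le t(t+1)$.

\begin{theorem}\label{thm:upper}
Every edge-colored ordered $s$-uniform matching $H$ with $m$ edges and $t=sm$ vertices satisfies
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha(H)\le \frac{s}{4}m^2+3t$;
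\item $\alpha(H)\le \frac{s-1}{4}m^2+13\,t^{2-1/(s+1)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $s\ge2$ and $m\ge1$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha_2(s,m)\ge(s-1)\lfloor m^2/4\rfloor$;
\item $\alpha_1(s,m)\ge(s-1)\lfloor m/3\rfloor^2$;
\item $\alpha_1(s,m)\ge\left(1-\frac1{4s-1}\right)\frac{s-1}{4}m^2-O_s(m^{3/2})$.
\end{enumerate}
\end{theorem}

It follows that $\alpha_r(s,m)=\Theta(t^2/s)$ for all $r\ge1$, $s\ge2$ and $m\ge3$, with absolute implied constants. In particular, the question of \cite{GSim} has a negative answer. For fixed $s$ and $m\to\infty$ we get
\[
\alpha_r(s,m)=\left(\frac{s-1}{4}+o(1)\right)m^2\qquad\text{for every }r\ge2 .
\]
With one color we do not determine the leading constant, but only locate it within a factor of $\frac{4s-1}{4s-2}$. For uncolored graphs, the best exponent lies between $(\frac3{56}-o(1))t^2$ and $(\frac1{16}+o(1))t^2$.

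The proof of Theorem \ref{thm:upper} starts from the idea of \cite{GSim}: clean the hypergraph with respect to nested interval partitions, take a surviving copy of $H$, and perturb its vertices at different scales. We use much more closely spaced scales, and choose the scales for all vertices together, by a process in which one vertex of each edge causes almost no delay. This gives the factor $s-1$. For Theorem \ref{thm:lower}, we use pairs of edges to confine the rest of a copy to shorter and shorter intervals. Lexicographically ordered hosts are familiar from ordered Tur\'an problems (e.g.\ \cite{PT}), and hosts with a similar tree-like order appear in the recent counterexamples to polynomial induced removal for matrices \cite{OAI,Wang}.

\section{Proof of Theorem \ref{thm:upper}}

Let $V(H)=[t]$. Fix an integer $W\ge4t^2$, and put $L:=W^2$ and $D:=3tL$. At the end we let $W\to\infty$. In this section, implied constants may depend on $H$ and $W$, and $K$ is a sufficiently large such constant.

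Let $G$ be $\eps$-far from being $H$-free, and set $M:=\lceil (K/\eps)^{1/(L-s)}\rceil$. We may assume that $G$ only uses colors which appear in $H$. Add isolated vertices until the number of vertices is a power of $M$, say $n=M^h$. This creates no copies of $H$ and multiplies the number of vertices by at most $M$, so $G$ is now $KM^{-L}$-far from being $H$-free. Identify $V(G)$ with $[M]^h$, ordered lexicographically. We call the positions in a string \emph{levels}, and regard edges as increasing tuples in $V(G)^s$.

A \emph{box} of \emph{shape} $(d_1,\dots,d_s)$, where $0\le d_i\le\min\{D,h\}$, is a product $I_1\times\dots\times I_s$, where $I_i$ consists of all strings with a given prefix of length $d_i$. For $1\le j\le d_i$, a \emph{left $(i,j)$-shift} of this box is any box of the same shape obtained by changing only the $i$th prefix, so that its first $j-1$ digits are kept and its $j$th digit decreases. Later digits may change arbitrarily. In a \emph{right $(i,j)$-shift}, the $j$th digit increases instead.

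A box $Q$ is \emph{dense} in a color if it contains at least $M^{-L}|Q|$ edges of that color. Let $\tau_0(Q)$ be the set of colors in which $Q$ is dense. For $i=1,\dots,s$ in turn, let $S'_i(Q)$ be the set of levels $j\le d_i$ such that, in at least one of the two directions, $Q$ has no $(i,j)$-shift $Q'$ with $\tau_{i-1}(Q')=\tau_{i-1}(Q)$; and put $\tau_i(Q):=(\tau_{i-1}(Q),S'_i(Q))$. There are $O(1)$ shapes, and each $\tau_i$ takes $O(1)$ values. For a box $Q$ and a point $x\in V(G)^s$, set
\[
S_i(Q):=\bigcup_{Q'\supseteq Q}S'_i(Q'),\qquad S_i(x):=\bigcup_{Q'\ni x}S'_i(Q').
\]
Note that $S_i(Q)$ can only grow when $Q$ shrinks, and that $S_i(Q)\subseteq S_i(x)$ for $x\in Q$.

\begin{lemma}\label{lem:clean}
There is a copy of $H$ in $G$ each of whose edges $x$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No two vertices of $x$ have a common prefix of length $L$.
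\item Every box containing $x$ is dense in the color of $x$.
\item $|S_i(x)|<L$ for all $1\le i\le s$.
\end{enumerate}
\end{lemma}
\begin{proof}
At most $s^2M^{-L}n^s$ edges violate (i). The boxes of each shape partition $V(G)^s$, so at most $m(D+1)^sM^{-L}n^s$ edges violate (ii).

For (iii), let $x\in V(G)^s$ be uniformly random. Expose all coordinates other than $x_i$, and then the digits of $x_i$ one by one. If $j\in S_i(x)$, then for some shape and some value of $\tau_{i-1}$, the $j$th digit of $x_i$ is the smallest or the largest one occurring among the boxes which have this shape and value and are consistent with the data exposed before this digit. So this digit lies in a set of size $O(1)$ determined by the earlier data. Hence any $L$ given levels all lie in $S_i(x)$ with probability $O(M^{-L})$. Summing over $i$ and over the $L$-subsets of $[D]$, we see that $O(M^{-L})n^s$ edges violate (iii).

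As $K$ is large, some copy of $H$ avoids all of these edges.
\end{proof}

Fix such a copy $(x_v)_{v\in[t]}$. Let $c(u,v)$ be the length of the longest common prefix of $x_u$ and $x_v$, with $c(v,v):=\infty$. We always have $c(u,w)\ge\min\{c(u,v),c(v,w)\}$, with equality if $u<v<w$. The relation $c(u,v)\ge L$ partitions $[t]$ into intervals, which we call \emph{clusters}. By (i), each edge of $H$ has at most one vertex in each cluster.

Given $b\in[D]^t$ and $e=\{v_1<\dots<v_s\}\in E(H)$, let $Q_e(b)$ be the box of shape $(\min\{b_{v_i},h\})_{i\le s}$ containing $(x_{v_1},\dots,x_{v_s})$, and write $S(v_i,b):=S_i(Q_e(b))$. The set $S(v,b)$ has fewer than $L$ elements, and can only grow when $b$ increases.

A \emph{schedule} consists of a vector $b\in[D]^t$ and, for each $v\in[t]$, a level $j_v\in[b_v]\setminus S(v,b)$ and a direction, left or right, in which $v$ is said to \emph{move}. We require the following.
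\begin{itemize}
\item[$(*)$] If $v$ moves left, $u<v$ and $c(u,v)\ge j_v-1$, then $u$ moves left and $j_u<j_v$. If $v$ moves right, $u>v$ and $c(u,v)\ge j_v-1$, then $u$ moves right and $j_u<j_v$.
\end{itemize}
The \emph{cost} of the schedule is $\frac1L\sum_v b_v$.

\begin{lemma}\label{lem:count}
If there is a schedule of cost at most $A$, then $G$ has at least $M^{-(m+A)L}n^t$ copies of $H$.
\end{lemma}
\begin{proof}
Let $e=\{v_1<\dots<v_s\}\in E(H)$ and $Q=Q_e(b)$. We modify $Q$ in steps $i=s,s-1,\dots,1$, so that before step $i$ the current box has the same value of $\tau_i$ as $Q$. In particular, it has the same set $S'_i$, and this set does not contain $j_{v_i}$. So if $j_{v_i}\le h$, we can pass to an $(i,j_{v_i})$-shift in the direction of $v_i$ which preserves $\tau_{i-1}$. If $j_{v_i}>h$, then the $i$th factor is $\{x_{v_i}\}$, and we do nothing. The final box $Q'_e$ has $\tau_0(Q'_e)=\tau_0(Q)$, so by (ii) it is dense in the color of $e$.

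For each $e$, choose an edge $(y_v)_{v\in e}$ of the color of $e$ in $Q'_e$. The number of ways to do so is at least $\prod_e M^{-L}|Q'_e|\ge M^{-(m+A)L}n^t$. It remains to check that $y_u<y_v$ whenever $u<v$. Put $c:=c(u,v)<h$.

Suppose that $v$ moves left and $j_v\le c+1$. By $(*)$, $u$ moves left and $j_u<j_v$. Then $x_u,x_v,y_v$ have the same prefix of length $j_u$, and $y_u$ has a smaller one, so $y_u<y_v$. The case where $u$ moves right and $j_u\le c+1$ is symmetric. In all other cases, the prefixes of length $c+1$ of $y_u,x_u,x_v,y_v$ form a non-decreasing sequence whose two middle terms are distinct.
\end{proof}

Recall that $M=O(\eps^{-1/(L-s)})$. Thus, if we can always find a schedule of cost at most $A$, where $A$ depends only on $s$ and $m$, then $\alpha(H)\le(m+A)L/(L-s)$. Letting $W\to\infty$ gives
\begin{equation}\label{eq:alpha}
\alpha(H)\le m+A .
\end{equation}

We can now prove part (a). In each cluster $\{v_1<\dots<v_q\}$, put $p_i:=\min\{i,q+1-i\}$ and $b_{v_i}:=(p_i+1)L$. Then choose $j_{v_i}\in(p_iL,(p_i+1)L]\setminus S(v_i,b)$, and let $v_i$ move left if $i\le q/2$ and right otherwise. As $j_v>L$ for all $v$, condition $(*)$ only concerns pairs in the same cluster, for which it clearly holds. Since $q\le m$, we have $\sum_ip_i\le(q+1)^2/4\le q(m+3)/4$. So the cost is at most $t+t(m+3)/4$, and (a) follows from \eqref{eq:alpha}.

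For part (b), set $k:=\lceil t^{s/(s+1)}\rceil$. Since $m+6kt\le13t^{2-1/(s+1)}$, it is enough to prove the following lemma.

\begin{lemma}\label{lem:schedule}
There is a schedule of cost at most $\frac{s-1}{4}m^2+6kt$.
\end{lemma}
\begin{proof}
Call the multiples of $k$ in $[t]$ \emph{leaders}. For a leader $v$, put $w(v):=v$. For any other $v$, compare the nearest leaders on its two sides (there may be only one), and let $w(v)$ be the one maximizing $c(v,\cdot)$, preferring the left one in a tie. Put $c_v:=c(v,w(v))$; this is the maximum of $c(v,w)$ over all leaders $w$. The map $v\mapsto w(v)$ is non-decreasing and takes each value fewer than $2k$ times.

We run a process in which each leader $w$ holds a number $\beta_w$, initially $L+W$. The \emph{window} of $w$ is the set of levels $(\beta_w-W,\beta_w]$. At any moment, a vertex $v$ is \emph{attached} if $c_v\ge\beta_{w(v)}$, and \emph{detached} otherwise. Define
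\[
b_v:=\begin{cases}\beta_{w(v)}&\text{if $v$ is attached,}\\ \max\{c_v+1,L\}+kL&\text{if $v$ is detached.}\end{cases}
\]
While $v$ is attached, let $T_v:=S(v,b)$. Once $v$ is detached, $T_v$ keeps the last value it had while $v$ was attached; if $v$ is detached from the start, then $T_v:=\emptyset$. For a leader $w$, let
\[
\Lambda^-_w:=\bigcup_{u:\,w(u)\le w}T_u,\qquad \Lambda^+_w:=\bigcup_{u:\,w(u)\ge w}T_u,
\]
where $u$ ranges over the cluster of $w$. A set \emph{covers} a window if it misses fewer than $t$ of its levels. A window is \emph{special} if it contains $c_v+1$ for some $v\in[t]$. A leader $w$ is \emph{blocked} if its window is special, or is covered by each of $\Lambda^-_w$ and $\Lambda^+_w$. As long as there is a blocked leader $w$, we \emph{advance} one, which means that we increase $\beta_w$ by $W$ and update the other data. The numbers $b_v$ never decrease, so the sets $T_v$ and $\Lambda_w^\pm$ only grow.

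\begin{claim}\label{claim:depth}
Let $\lambda$ be the value of $\min\{|\Lambda^-_w|,|\Lambda^+_w|\}$ just before an advance of $w$. Then $\beta_w\le\lambda+2L$ just after it.
\end{claim}
\begin{proof}
At most $t$ of the windows which $w$ has left are special. Each of the others is covered by both sets, so there are at most $\lambda/(W-t)$ of them. Using $\lambda\le tL$ and $W\ge4t^2$, we get
\[
\beta_w\le L+(t+1)W+\lambda+\frac{\lambda t}{W-t}\le\lambda+2L. \qedhere
\]
\end{proof}

In particular, $b_v\le(t+2+k)L\le D$ throughout, so the process is well defined and terminates. We use the final vector $b$. Call a leader $w$ a \emph{left leader} if $\Lambda^-_w$ does not cover its final window, and a \emph{right leader} otherwise. In the second case $\Lambda^+_w$ does not cover this window, because $w$ is not blocked.

An attached vertex $v$ moves in the direction of $w(v)$. To choose the levels, fix a cluster and a window, and consider the attached vertices of this cluster whose leaders are left leaders with this window. If $w$ is the largest of these leaders, then $S(v,b)\subseteq\Lambda^-_w$ for all these vertices $v$. We give them distinct levels $j_v$ from the window and outside $\Lambda^-_w$, increasing with $v$. Right leaders are treated symmetrically, with $j_v$ decreasing in $v$.

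A detached vertex $v$ moves left. It is not a leader, so its residue $p_v$ modulo $k$ lies in $[k-1]$. Writing $a_v:=\max\{c_v+1,L\}$, we choose $j_v\in(a_v+(p_v-1)L,\,a_v+p_vL]\setminus S(v,b)$.

\begin{claim}\label{claim:order}
Condition $(*)$ holds.
\end{claim}
\begin{proof}
Let $u,v$ be as in $(*)$. Suppose first that $v$ is detached. Then $u<v$ and $c(u,v)>c_v$. Hence there is no leader in $[u,v]$, and $c(u,w)=c(v,w)$ for all leaders $w$. So $w(u)=w(v)$, $c_u=c_v$ and $p_u<p_v$. Thus $u$ is detached, moves left, and has $j_u<j_v$.

Suppose now that $v$ is attached, and put $w:=w(v)$ and $w':=w(u)$. Then
\[
c_u\ge c(u,w)\ge\min\{j_v-1,c_v\}\ge\beta_w-W\ge L,
\]
so $u,v,w,w'$ lie in one cluster. The final window of $w$ is not special, so in fact $c_u\ge\beta_w$.

If $v$ moves left, then $w'\le w$, so $\Lambda^-_{w'}\subseteq\Lambda^-_w$ and $\Lambda^+_{w'}\supseteq\Lambda^+_w$. Hence $\Lambda^-_{w'}$ has never covered the final window of $w$. It follows that $\beta_{w'}\le\beta_w\le c_u$, so $u$ is attached. If $\beta_{w'}=\beta_w$, then $w'$ is a left leader, and $j_u<j_v$ by our choice of levels. If $\beta_{w'}<\beta_w$, then certainly $j_u<j_v$. In this case $w$ has passed the final window of $w'$, which is not special. So $\Lambda^+_w$, and hence $\Lambda^+_{w'}$, covers that window, and again $w'$ is a left leader.

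If $v$ moves right, then $w'\ge w$ and the two inclusions are reversed. Using $\Lambda^+_{w'}$, we get as before that $\beta_{w'}\le\beta_w$ and that $u$ is attached. The final window of $w'$ is covered by $\Lambda^-_w\subseteq\Lambda^-_{w'}$, either because $w$ has passed it or because it is the final window of the right leader $w$. So $w'$ is a right leader, and $j_u<j_v$.
\end{proof}

It remains to bound the cost. Call an edge of $H$ \emph{intact} as long as all its vertices are attached. Let $T^*$ be the union of the sets $T_v$, taken over all $v$ and all moments at which the edge containing $v$ is intact.

\begin{claim}\label{claim:intact}
$|T^*|\le kL$.
\end{claim}
\begin{proof}
If $e=\{v_1<\dots<v_s\}$ is intact, then the leaders $w_i:=w(v_i)$ lie in distinct clusters, and the $i$th prefix of $Q_e(b)$ is the prefix of $x_{w_i}$ of length $\min\{\beta_{w_i},h\}$. So for fixed $w_1<\dots<w_s$, the boxes arising in this way, over all edges and all moments, form a decreasing chain. The last of them, say $Q$, contains an edge of our fixed copy. By (iii), this tuple of leaders therefore contributes at most $\sum_i|S_i(Q)|\le sL$ levels to $T^*$. The number of tuples is at most $(t/k)^s/s!\le k/s$.
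\end{proof}

Order the edges of $H$ by the moment at which they stop being intact, breaking ties arbitrarily and putting last those which stay intact. In each edge, choose one \emph{spare} vertex which is detached at the first moment when the edge is not intact; if there is no such moment, choose any vertex. The other $s-1$ vertices are \emph{active}. At any moment, we have $T_u\subseteq T^*$ unless $u$ is an active vertex of an edge which is not intact.

Let $d_v$ be the number of active vertices in the cluster of $v$ whose edges precede the edge of $v$. Given two edges, each active vertex of the earlier one shares a cluster with at most one vertex of the later one. Therefore
\begin{equation}\label{eq:pairs}
\sum_v d_v\le(s-1)\binom m2 .
\end{equation}

Fix $v$, and put $w:=w(v)$. If $w$ never advances while $v$ is attached, then $b_v\le(k+2)L$. Otherwise, consider the moment just before the last such advance. Among the active vertices in the cluster of $v$ whose edges are not intact at this moment, let $p$ be smaller than $v$ and $p'$ be larger than $v$. Fewer than $2k$ vertices have leader $w$, so Claim \ref{claim:intact} gives $|\Lambda^-_w|\le(p+3k)L$ and $|\Lambda^+_w|\le(p'+3k)L$. Just after this advance we have $b_v\le\beta_w+kL$, and $b_v$ never changes again. By Claim \ref{claim:depth}, its final value satisfies
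\[
b_v/L\le\min\{p,p'\}+6k .
\]
If $v$ is spare, then its edge is intact at the moment considered, so $p+p'\le d_v$. Hence every spare vertex has $b_v/L-6k\le d_v/2$. If a cluster has $q$ active vertices, then summing over these vertices gives
\[
\sum_v(b_v/L-6k)\le\sum_{i=1}^q\min\{i-1,q-i\}\le\frac12\binom q2=\frac12\sum_vd_v .
\]
By \eqref{eq:pairs}, the cost is at most $\frac{s-1}2\binom m2+6kt$. This proves Lemma \ref{lem:schedule}, and with it Theorem \ref{thm:upper}.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

All three parts use the same kind of host. A \emph{twin} in $H$ is a pair of edges $\{u_1,\dots,u_s\}$, $\{v_1,\dots,v_s\}$ with $u_1<v_1<u_2<v_2<\dots<u_s<v_s$. Its \emph{brackets} are the $s$ intervals $[u_j,v_j]$ of $V(H)$. A \emph{twin system} is a sequence $P_1,\dots,P_g$ of edge-disjoint twins with the following properties.
\begin{itemize}
\item Any two brackets are disjoint or nested. If they are nested, the inner one belongs to the later twin.
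\item No bracket contains two vertices of the same edge of $H$.
\item Each twin has a distinguished bracket, its \emph{key}, which has just two vertices.
\end{itemize}
The \emph{weight} of the system is $\omega:=\sum_B(|B|-1)$, where $B$ ranges over all $sg$ brackets.

Given a twin system, an integer $q\ge1$ and a multiple $N$ of $sq^t$, we define a host $G$. The \emph{range} of a bracket is $[sq]$ if it is a key, and $[q]$ otherwise. Let $r_v$ be the product of the sizes of the ranges of the brackets containing $v$. Write the vertices of $H$ as a word, and repeat each letter $v$ exactly $N/r_v$ times. Then, working from the innermost brackets outwards, replace the subword corresponding to each bracket $B$ by consecutive copies of itself, one for each value in the range of $B$, in increasing order of the values.

The positions of the final word are the vertices of $G$. The positions with letter $v$ form a class $V_v$ of size $N$, so $n=tN$. For $X\subseteq V(H)$ we write $X^*:=\bigcup_{v\in X}V_v$. A vertex of $V_v$ carries a value for each bracket containing $v$. A \emph{cell} of $B$ is the set of vertices of $B^*$ with prescribed values on $B$ and on all brackets containing $B$. Cells are intervals of $V(G)$.

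If $e=\{u_1<\dots<u_s\}\in E(H)$, then the classes $V_{u_1},\dots,V_{u_s}$ appear one after the other in $G$, as no bracket contains two vertices of $e$. The edges of $G$ of \emph{origin} $e$ are the tuples $(x_1,\dots,x_s)\in V_{u_1}\times\dots\times V_{u_s}$, subject to one restriction: if $e$ belongs to a twin of the system, with brackets $B_1<\dots<B_s$, then we require
\begin{equation}\label{eq:sum}
\sum_{j=1}^s(\text{the value of $x_j$ on $B_j$})=sq .
\end{equation}
These edges get the color of $e$.

The system is \emph{rigid} if the following holds for all $q,N$, every copy $\varphi$ of $H$ in $G$, and every $i$: if $\varphi$ maps each bracket of $P_1,\dots,P_{i-1}$ into one of its own cells, then it maps both edges of $P_i$ to edges with origin in $P_i$.

\begin{lemma}\label{lem:host}
If $H$ has a rigid twin system of weight $\omega$, then $\alpha(H)\ge\omega$.
\end{lemma}
\begin{proof}
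Give the brackets other than keys independent uniformly random values. Give each key the value which makes the values of its twin sum to $sq$; this value lies in $[sq]$. For each $v$, pick independently a uniformly random vertex of $V_v$ carrying the chosen values. The result is a copy of $H$. Different vertices of an edge $e$ lie in different brackets, and at most one key meets $e$. So each edge of $G$ is used with probability at most $sq/N^s$. Hence deleting fewer than $N^s/(sq)$ edges leaves a copy of $H$, and $G$ is $\eps$-far from being $H$-free for $\eps:=1/(st^sq)$.

Next, let $\varphi$ be any copy of $H$. We show by induction on $i$ that $\varphi$ maps each bracket $B_j=[u_j,v_j]$ of $P_i$ into one of its cells. By rigidity, the images of the two edges of $P_i$ have origin in $P_i$. So $\varphi(u_j)$ and $\varphi(v_j)$ lie in $B_j^*$; let $y_j$ and $y'_j$ be their values on $B_j$. By the induction hypothesis, these two vertices have equal values on all brackets strictly containing $B_j$. As $\varphi(u_j)<\varphi(v_j)$, it follows that $y_j\le y'_j$. But $\sum_jy_j=\sum_jy'_j$ by \eqref{eq:sum}, so $y_j=y_j'$ for all $j$. Thus $\varphi(u_j)$ and $\varphi(v_j)$ lie in the same cell of $B_j$, and so does all of $\varphi(B_j)$.

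These cells are determined by one value for each bracket, so there are at most $(sq)^{sg}$ choices for them. A vertex which lies in $d$ brackets then has at most $nq^{-d}$ possible images. So the number of copies of $H$ is at most
\[
(sq)^{sg}\,q^{-\sum_B|B|}\,n^t=s^{sg}q^{-\omega}n^t=O_H(\eps^\omega)n^t .
\]
Letting $q\to\infty$ proves the lemma.
\end{proof}

To verify rigidity we use the following \emph{run principle}. A \emph{run} of a labelled sequence is a maximal interval with constant label. If two sequences have equally many runs, then every injection of the first into the second which preserves order and labels maps the $i$th run into the $i$th run. Indeed, any choice of one element from each run is mapped into a strictly increasing sequence of runs.

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Let $g:=\lfloor m/2\rfloor$. The vertex set of $H$ consists of intervals $R_1<\dots<R_{s-1}<Z$. In each $R_j$, the twins $P_1,\dots,P_g$ have nested brackets, with $P_1$ outermost. Their keys $K_1<\dots<K_g$ make up $Z$. If $m$ is odd, add one more edge, with a vertex in the middle of each $R_j$ and a vertex at the end of $Z$. Color the twins, followed by this edge, alternately red and blue. The weight is at least
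\[
(s-1)\sum_{i=1}^g(m-2i+1)=(s-1)\lfloor m^2/4\rfloor .
\]
The last vertex of every edge of $G$ lies in $Z^*$, so every copy maps $Z$ into $Z^*$. Label each $v\in Z$, and all vertices of $V_v$, by the color of the edge containing $v$. Copies preserve these labels, so by the run principle they map $K_i$ into $K_i^*$. Hence the system is rigid, and Lemma \ref{lem:host} applies.
\end{proof}

Without colors, we need additional edges to tell the keys apart. An edge of $H$ is \emph{short} if its vertices are consecutive.

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
We may assume that $g:=\lfloor m/3\rfloor\ge1$. Take $g$ uncolored twins arranged as in part (a). Insert a short edge $E_i$ into $Z$ right after each key $K_i$, and $m-3g$ further short edges $E_{g+1},\dots$ at the end of $Z$. The weight is at least $(s-1)g^2$, so it suffices to prove rigidity.

Let $\varphi$ be a copy. As before, $\varphi(K_1)\subseteq Z^*$, and hence $\varphi(Z)\subseteq Z^*$. So each $\varphi(E_i)$ has a short origin. Of two edges with the same origin, neither lies entirely before the other. Therefore $\varphi(E_i)$ has origin $E_i$ for every $i$.

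Let $e\in P_i$. The last vertex of $\varphi(e)$ lies before $\varphi(E_i)$ and, if $i\ge2$, after $\varphi(E_{i-1})$. So the origin of $\varphi(e)$ is in $P_i$ or equals $E_{i-1}$. In the second case, the first vertices of $\varphi(e)$ and $\varphi(E_{i-1})$ both lie in the class of the first vertex of $E_{i-1}$. This class is an interval, so it contains $\varphi(K_{i-1})$. That is impossible, since the class contains no last vertex of an edge.
\end{proof}

In part (c) we make the separating edges cheaper. Each of them is used in $s$ places, and they are themselves placed inside many brackets.

\begin{proof}[Proof of Theorem \ref{thm:lower}(c)]
Let $a,\ell\ge1$ be integers, to be chosen later. The vertex set of $H$ consists of intervals called \emph{parts}, with two successive short edges between any two consecutive parts, and possibly some further short edges at the end. The parts are $Z,R_1,\dots,R_s$ and a number of \emph{anchors}. An anchor has $s-1$ vertices, and forms an edge together with one vertex of $R_1\cup\dots\cup R_s$, called a \emph{pin}. The remaining edges are introduced in rounds $0,1,\dots,\ell$. We order the twins by round, and always nest brackets in this order.

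Round $0$ consists of $2a$ twins, whose keys make up $Z$, in order. The odd-numbered twins have one bracket in each $R_i$ with $i\ne1$, and the even-numbered ones have one in each $R_i$ with $i\ne2$. The part $R_i$ is formed by nesting its brackets of round $0$ around an interval $Y_{1,i}$.

Each round $\rho\in[\ell]$ consists of $\ell$ single edges, called \emph{separators}, and, for each $i\in[s]$, of $\ell$ twins \emph{based at} $i$. The interval $Y_{\rho,i}$ has the form
\begin{equation}\label{eq:zone}
\text{pin},\quad F_{\rho,i},\quad\text{pin},\quad U_{\rho,i},\quad\text{pin}.
\end{equation}
In $F_{\rho,i}$, the keys of the $\ell$ twins of this round based at $i$ alternate with $\ell$ single vertices, one from each separator of the round. Every other twin of the round has one bracket in $U_{\rho,i}$, and $U_{\rho,i}$ is formed by nesting these brackets around $Y_{\rho+1,i}$. Here $Y_{\ell+1,i}:=\emptyset$. This defines $H$ and a twin system. Let $\varphi$ be a copy of $H$ in $G$.

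\begin{claim}\label{claim:parts}
Every part $X$ satisfies $\varphi(X)\subseteq X^*$. For each pin $p$, the unique vertex mapped into $V_p$ is $p$.
\end{claim}
\begin{proof}
For each short edge of $H$, mark the gap in $V(G)$ just after the class of its first vertex. An edge of $G$ passes over exactly one mark if its origin is short, and over at least two marks otherwise. The images of the short edges span disjoint intervals, and there are as many of them as there are marks. So each short edge is the origin of its own image.

Any other edge of $H$ passes over two short edges. Its image then passes over two marks, so it does not have a short origin. Thus $\varphi(X)$ avoids the classes of the short edges, and lies on the correct side of the image of each of them. This gives $\varphi(X)\subseteq X^*$.

Finally, let $X$ be the anchor of a pin $p$. An edge of $G$ meets $V_p$ if and only if it meets $X^*$, and the only edge of $H$ whose image meets $X^*$ is $X\cup\{p\}$. This proves the second statement.
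\end{proof}

\begin{claim}\label{claim:rigid}
The system is rigid.
\end{claim}
\begin{proof}
Label each $v\in Z$, and all vertices of $V_v$, by the set of parts met by the edge containing $v$. By Claim \ref{claim:parts}, $\varphi$ preserves these labels. By the run principle, every key $K$ of round $0$ is mapped into $K^*$.

Now let $\rho\ge1$, and suppose that all brackets of earlier rounds are mapped into their own cells. Then for each $i$, the set $\varphi(Y_{\rho,i})$ lies in one cell $C_i$ of the innermost bracket around $Y_{\rho,i}$. Within $C_i$, the vertices coming from the five pieces in \eqref{eq:zone} appear in the order \eqref{eq:zone}. So the statement about pins in Claim \ref{claim:parts} gives
\[
\varphi(F_{\rho,i})\subseteq F_{\rho,i}^*\cap C_i\qquad\text{and}\qquad\varphi(U_{\rho,i})\subseteq U^*_{\rho,i}\qquad\text{for all }i .
\]
Fix $i$ and some $i'\neq i$. An edge meeting $F_{\rho,i}$ is either a separator, and then it meets $R_{i'}$ in $F_{\rho,i'}$, or belongs to a twin, and then it meets $R_{i'}$ in $U_{\rho,i'}$. Hence the origin of its image is of the same kind. When labelled by these two kinds, $F_{\rho,i}$ and $F^*_{\rho,i}\cap C_i$ both have $2\ell$ runs. By the run principle, every key $K$ of round $\rho$ is mapped into $K^*$, as required.
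\end{proof}

It remains to compute the weight. Put $x:=4a$ and $y:=(2s+1)\ell^2$. Apart from the further short edges at the end, $H$ has $x+y+O_s(\ell)$ edges. Each $Y_{1,i}$ has at least $y$ vertices, and $g$ brackets nested around it contribute at least $g^2+gy$ to the weight. Here $g=a$ for $i=1,2$, and $g=2a$ otherwise. So round $0$ contributes at least
\[
(4s-6)a^2+2(s-1)ay=\frac{s-1}4(x^2+2xy)-\frac{x^2}8 .
\]
Round $\rho\ge1$ has $s(s-1)\ell$ brackets which are not keys, and each surrounds at least $(\ell-\rho)(2s+1)\ell$ vertices. Together, these rounds contribute at least
\[
s(s-1)(2s+1)\ell^2\binom\ell2=\frac{s-1}4\left(1-\frac1{2s+1}\right)y^2-O_s(\ell^3).
\]
For large $m$, we can choose $a$, $\ell$ and the number of further short edges so that $H$ has exactly $m$ edges, $x=\frac{2s-2}{4s-1}m+O_s(\sqrt m)$ and $y=\frac{2s+1}{4s-1}m+O_s(\sqrt m)$. Then
\begin{align*}
\omega&\ge\frac{s-1}4(x+y)^2-\frac{x^2}8-\frac{(s-1)y^2}{4(2s+1)}-O_s(m^{3/2})\\
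&=\left(1-\frac1{4s-1}\right)\frac{s-1}4m^2-O_s(m^{3/2}),
\end{align*}
and Lemma \ref{lem:host} completes the proof.
\end{proof}

\section{Concluding remarks}
The main question left open is the leading constant for uncolored matchings. We suspect that the bound in Theorem \ref{thm:lower}(c) is asymptotically correct, so that the best exponent for graphs is $(\frac3{56}+o(1))t^2$, but we have not proved this. By Theorem \ref{thm:lower}(a), any improvement of the constant $\frac{s-1}4$ has to use the absence of colors, for instance by letting one edge of a copy take over the role of another.

It would also be interesting to find the order of $\alpha(H)$ for individual matchings. For example, is the exponent of a uniformly random ordered graph matching on $t$ vertices typically $t^{2-o(1)}$?

\end{document}
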